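\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ft}{\mathfrak{t}}

\title{Metastability of Semi-Markov Processes without Moment or Regularity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distribution, at a time $t(\eps)$, of a semi-Markov process that depends on a small parameter $\eps$. Koralov and Mohammed Imtiyas proved that this distribution converges away from finitely many critical time scales, assuming a variance bound and complete asymptotic regularity. We remove both assumptions and allow critical time scales. Under an aperiodicity condition, the distributions at the times $ut(\eps)$, $u>0$, converge if and only if an explicit rational function of the Laplace transforms of the transition times converges, and this function determines the limit. As a consequence, we obtain a finite hierarchy of metastable distributions for transition times with finite means or with power tails, and we find the exact moment condition that can replace the variance bound. The proof rests on a renewal theorem for triangular arrays that requires no integrability.
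\end{abstract}

\noindent 2020 Mathematics Subject Classification Numbers: 60K15, 60K05, 40E05.

\medskip
\noindent Keywords: Semi-Markov Processes, Metastable Distributions, Renewal Theorem, Tauberian Theorem, Heavy Tails.

\section{Introduction.}

A randomly perturbed system with finitely many invariant sets can be studied through the semi-Markov process that records its successive visits to neighborhoods of these sets (see \cite{FW}, \cite[Section 3]{KM}, \cite{KL}). The transition probabilities and transition times then depend on the size $\eps$ of the perturbation. If the distribution at a time $t(\eps)$ has a limit as $\eps\downarrow0$, this limit is called the metastable distribution at the time scale $t(\eps)$. The purpose of this paper is to find out when it exists.

For finite Markov chains, the subject goes back to Freidlin's hierarchy of cycles \cite{F}. If products of ratios of the transition rates have limits in $[0,\infty]$, there are finitely many critical time scales, and a metastable distribution exists between each two consecutive ones. See \cite{LX}, \cite{FK}, and, for discrete time, \cite{BL}.

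We work in the semi-Markov framework of \cite{KM}. A measurable space $S$ is partitioned into nonempty measurable sets $S_1,\dots,S_M$, and $Q^\eps(x,dy\times ds)$ is a probability kernel from $S$ to $S\times[0,\infty)$. Starting with ${\bf X}_0=x$ and ${\bf T}_0=0$, we draw $({\bf X}_{n+1},{\bf T}_{n+1})$ from $Q^\eps({\bf X}_n,\cdot)$. The current and the next position at time $t$ are
\[
X^{x,\eps}_t={\bf X}_n,\qquad \hat X^{x,\eps}_t={\bf X}_{n+1}\qquad\text{if }\ {\bf T}_0+\dots+{\bf T}_n\le t<{\bf T}_0+\dots+{\bf T}_{n+1}.
\]
We write $P^\eps(x,S_j)=\PP({\bf X}_1\in S_j)$, and $T^\eps(x,S_j)$ denotes a random variable distributed as ${\bf T}_1$ given ${\bf X}_1\in S_j$. For $e=(j,j')$, the quantity of interest is
\[
p^\eps_{x,e}(t)=\PP\big(X^{x,\eps}_t\in S_j,\ \hat X^{x,\eps}_t\in S_{j'}\big).
\]

Koralov and Mohammed Imtiyas \cite[Theorem 2.3]{KM} extended the result on Markov chains to this setting. They assume that the transition probabilities and times depend little on the point $x\in S_i$, that the transition times divided by their means have bounded variances and atomless limit laws, and that certain products of the probabilities and the means have limits (complete asymptotic regularity). A result on the critical time scales themselves is stated there without proof \cite[Proposition 4.6]{KM}.

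Our main result, Theorem~\ref{main}, uses no moments and no regularity, and it gives a condition that is both necessary and sufficient. If $t$ is replaced by an independent exponential time, then $p^\eps_{x,e}(t)$ is given asymptotically by the solution of a system of $M$ linear equations. We show that, under an aperiodicity condition, this averaging loses no information, whatever the time scale. The result is new even for a finite state space. Theorem~\ref{hier} derives from it a finite hierarchy of time scales. It contains the theorem of \cite{KM}, describes the critical time scales, and also covers transition times with infinite means.

Let us mention the closest related work. Silvestrov \cite{S1}, \cite{S2} obtained limit theorems for hitting times and ergodic theorems for singularly perturbed finite semi-Markov models. He works with convergent normalized transition times of finite mean and with asymptotically comparable transition probabilities. We use the same device of removing states one at a time (see also \cite[Chapter 6]{FW}). For Markov chains, Landim, Marcondes and Seo \cite{LMS} characterized metastability, in the sense of trace processes, through the resolvent. Renewal theorems that are uniform over uniformly integrable families appear in \cite{WW}, \cite{BF}, \cite{Ts}. Korshunov \cite{Ko} allowed state-dependent jumps with an integrable majorant, and showed that uniform integrability cannot replace the majorant. His example is the model for ours in Section~\ref{finite}. Like him, we use Feller's method of vague limits of the renewal measure \cite[Chapter XI]{Fe}. The new difficulty is that, without integrability, the transition in progress at time $t(\eps)$ may have a length of any of an unbounded number of orders of magnitude. We identify the renewal measure on each of these scales separately, and then show that the errors do not accumulate.

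Section~\ref{assum} contains the assumptions and the two theorems. Section~\ref{examples} gives examples, including those that show to what extent the assumptions are necessary. In Section~\ref{reduction}, we pass to the sequence of visits to a single set $S_j$. The renewal theorem for such sequences is proved in Section~\ref{renewal}, and the theorems are deduced in Section~\ref{proofs}.

\section{Assumptions on the transition kernel and statement of the results.}\label{assum}

The parameter $\eps$ runs over any set of positive numbers that accumulates at zero. We write $f\ll g$ if $f/g\to0$ and $f\sim g$ if $f/g\to1$. A time scale is a positive function of $\eps$. For a probability law $F\ne\delta_0$ on $[0,\infty]$, put $\bar F(s)=F((s,\infty])$ and
\begin{equation}\label{mpsi}
m_F(s)=\int_0^s\bar F(v)\,dv,\qquad
\psi_F(\lambda)=\int(1-\ee^{-\lambda s})F(ds)=\lambda^2\int_0^\infty\ee^{-\lambda s}m_F(s)\,ds .
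\end{equation}

As in \cite{KM}, we assume that there is a set $\cE$ of pairs $(i,j)$, forming a strongly connected directed graph, such that $P^\eps(x,S_j)$ is positive for all $x\in S_i$ and all $\eps$ if $(i,j)\in\cE$, and is zero otherwise. Loops are allowed. No $T^\eps(x,S_j)$ is almost surely zero.

Our first assumption says that the dependence on $x\in S_i$ is weak. We call an $\eps$-dependent family of laws $\{F_x\}$ \emph{enclosed} if there are $\eps$-dependent laws $F^-$, $F^+$ on $[0,\infty]$ such that
\begin{equation}\label{encl}
\bar F^-\le\bar F_x\le\bar F^+\ \text{ for all }x,\qquad \lim_{\eps\downarrow0}\,\sup_{s>0}\frac{m_{F^+}(s)}{m_{F^-}(s)}=1 .
\end{equation}

\medskip\noindent
{\bf (A)} For each $(i,j)\in\cE$, we have $P^\eps(x,S_j)\sim P^\eps(x',S_j)$ uniformly in $x,x'\in S_i$, and the laws of $T^\eps(x,S_j)$, $x\in S_i$, are enclosed.

\medskip
If each $S_i$ is a single point, (A) holds automatically. Choose $x_i\in S_i$, put $P^\eps_{ij}=P^\eps(x_i,S_j)$, let $F^\eps_{ij}$ be the law of $T^\eps(x_i,S_j)$, and let $\psi^\eps_{ij}=\psi_{F^\eps_{ij}}$. These data define a semi-Markov process on $\{1,\dots,M\}$, which we call the \emph{reference process}. Let $\tilde p^\eps_{i,e}(t)$ be the analogue of $p^\eps_{x,e}(t)$ for it. Let $K^\eps(\lambda)$ be the matrix with the entries $P^\eps_{ij}(1-\psi^\eps_{ij}(\lambda))$ for $(i,j)\in\cE$, and zero elsewhere. For $e=(j,j')\in\cE$, define
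\begin{equation}\label{defA}
A^\eps_{i,e}(\lambda)=\big[(I-K^\eps(\lambda))^{-1}\big]_{ij}\,P^\eps_e\,\psi^\eps_e(\lambda).
\end{equation}
Summation over the number of transitions shows that $A^\eps_{i,e}(\lambda)=\lambda\int_0^\infty\ee^{-\lambda t}\tilde p^\eps_{i,e}(t)\,dt$.

Since a transition time need not have a natural normalization, we formulate aperiodicity by looking at its law on every scale. Let $F_n=F^{\eps_n}$ with $\eps_n\to0$, and let $s_n>0$. The functions $u\mapsto m_{F_n}(s_nu)/m_{F_n}(s_n)$ are concave, nondecreasing, and bounded by $\max(1,u)$. Along a subsequence, they converge on $(0,\infty)$ to a function
\[
d+\int_0^u\gamma(v)\,dv,\qquad\gamma(v)=\Pi((v,\infty]),
\]
where $d\ge0$ and $\Pi$ is a measure on $(0,\infty]$. The derivatives converge at the continuity points of $\gamma$, and by \eqref{mpsi},
\begin{equation}\label{tangent}
\frac{s_n}{m_{F_n}(s_n)}\,\psi_{F_n}(\lambda/s_n)\to\Phi(\lambda)=d\lambda+\int(1-\ee^{-\lambda u})\,\Pi(du).
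\end{equation}
We call $\Phi$, or any positive multiple of it, a \emph{tangent} of $F^\eps$ at the scale $s_n$. It is the Laplace exponent of a subordinator, which is killed at the rate $\Pi(\{\infty\})$. It is bounded exactly when $d=0$ and $\Pi$ is finite. A tangent is \emph{atomic} if it is bounded and $\Pi$ has an atom in $(0,\infty)$. It is \emph{lattice} if $d=0$ and $\Pi$ is concentrated on an arithmetic progression in $(0,\infty)$. A lattice tangent is atomic. Our second assumption concerns a given time scale $t(\eps)$.

\medskip\noindent
{\bf (B)} For each $e\in\cE$ and each sequence $\eps_n\to0$, the law $F_e^\eps$ has no atomic tangent at the scale $t(\eps_n)$ and no lattice tangent at any scale $s_n\ll t(\eps_n)$.

\medskip
For example, suppose that the laws $F^\eps_e$ have nonincreasing densities and are otherwise arbitrary. Then $\gamma$ is always convex, so no tangent is atomic, and (B) holds for every time scale.

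\begin{theorem}\label{main}
Suppose that (A) holds. Let $1\le i\le M$ and $e\in\cE$.

(a) Uniformly in $x\in S_i$ and $\lambda>0$,
\[
\lim_{\eps\downarrow0}\Big(\lambda\int_0^\infty\ee^{-\lambda t}p^\eps_{x,e}(t)\,dt-A^\eps_{i,e}(\lambda)\Big)=0 .
\]

(b) Let $t(\eps)$ satisfy (B), and let $x\in S_i$. The limit $\mu_{i,e}(u)=\lim_{\eps\downarrow0}p^\eps_{x,e}(ut(\eps))$ exists for all $u>0$ if and only if $A^\eps_{i,e}(\lambda/t(\eps))$ converges for all $\lambda>0$. In this case, the convergence is uniform in $x\in S_i$ and locally uniform in $u\in(0,\infty)$, and $\mu_{i,e}$ is the unique bounded continuous function such that
\begin{equation}\label{formula}
\lambda\int_0^\infty\ee^{-\lambda u}\mu_{i,e}(u)\,du=\lim_{\eps\downarrow0}A^\eps_{i,e}(\lambda/t(\eps)),\qquad\lambda>0 .
\end{equation}

(c) If $t(\eps)$ satisfies (B), then $p^\eps_{x,e}(t(\eps))-\tilde p^\eps_{i,e}(t(\eps))\to0$ uniformly in $x\in S_i$, whether or not these quantities converge. In particular, if the transition times have no atomic tangents at any scale, then
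\[
\lim_{\eps\downarrow0}\ \sup_{t>0}\ \sup_{x\in S_i}\big|p^\eps_{x,e}(t)-\tilde p^\eps_{i,e}(t)\big|=0 .
\]
\end{theorem}

In this generality, there may be no metastable distributions at all, or infinitely many. We next give conditions under which they form a finite hierarchy. The first one says that each transition time has a single characteristic size.

\medskip\noindent
{\bf (C)} For each $e\in\cE$, there are $\tau^\eps_e>0$ and $\alpha_e\in(0,1]$ such that, for every function $\lambda=\lambda(\eps)>0$,
\[
\psi^\eps_e(\lambda)\sim(\lambda\tau_e^\eps)^{\alpha_e}\ \text{ if }\lambda\tau^\eps_e\to0,\qquad\psi^\eps_e(\lambda)\to1\ \text{ if }\lambda\tau^\eps_e\to\infty .
\]
No weak limit point of the laws $F^\eps_e(\tau^\eps_e\,\cdot)$ is concentrated on an arithmetic progression.

\medskip
For $a,b\in\mathbb R^{\cE}$, write $P^a=\prod_e(P_e^\eps)^{a_e}$ and $\tau^b=\prod_e(\tau^\eps_e)^{b_e}$. We assume one of the following regularity conditions.

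\medskip\noindent
{\bf (R1)} All $\alpha_e=1$, and $P^a\tau^\eps_e/\tau^\eps_{e'}$ has a limit in $[0,\infty]$ for all $a\in\mathbb Z^\cE$ and $e,e'\in\cE$.

\smallskip\noindent
{\bf (R2)} $P^a\tau^b$ has a limit in $[0,\infty]$ for all $a,b\in\mathbb R^\cE$ with $\sum_eb_e=0$.

\begin{theorem}\label{hier}
Suppose that (A), (C), and either (R1) or (R2) hold. Then there are time scales $0=\ft^\eps_0\ll\ft^\eps_1\ll\dots\ll\ft^\eps_N=\infty$, with $N$ bounded in terms of $M$, and probability measures $\mu_{i,k}$ on $\cE$ with the following properties.

(a) If $\ft^\eps_{k-1}\ll t(\eps)\ll\ft^\eps_k$, then $p^\eps_{x,e}(t(\eps))\to\mu_{i,k}(e)$ uniformly in $x\in S_i$.

(b) Let $1\le k<N$. Suppose that $F^\eps_{e'}(\tau^\eps_{e'}\,\cdot)$ converges weakly to an atomless law for each $e'$ such that $\tau^\eps_{e'}/\ft^\eps_k$ has a finite positive limit. If $t(\eps)/\ft^\eps_k\to u\in(0,\infty)$, then $p^\eps_{x,e}(t(\eps))\to\mu_{i,e}(u)$ uniformly in $x\in S_i$, where $\mu_{i,e}$ is the continuous function given by \eqref{formula} for the time scale $\ft^\eps_k$.
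\end{theorem}

\begin{remark}
The assumptions of \cite[Theorem 2.3]{KM} imply (A), (C), and (R1), so that theorem is a special case of Theorem~\ref{hier}(a). For (A) and (C), see Proposition~\ref{moments}. Complete asymptotic regularity is (R1) restricted to $\sum_ea_e=0$. It implies that the $P_e^\eps$ converge. One of their limits is positive, and inserting a power of that factor removes the restriction.
\end{remark}

\section{Examples, and the role of the assumptions.}\label{examples}

\subsection{Transition times with finite means}\label{finite}

Let $\Theta$ be a continuous increasing positive function on $[0,\infty)$ with $\Theta(s)/s\to\infty$. Consider the following conditions, required for all $(i,j)\in\cE$, uniformly in $x,x'\in S_i$. Here $\zeta^\eps_x=T^\eps(x,S_j)/\tau^\eps_{ij}$.
\begin{itemize}
\item[(i)] $P^\eps(x,S_j)\sim P^\eps_{ij}$, $\EE\zeta^\eps_x\to1$, and $\EE h(\zeta^\eps_x)-\EE h(\zeta^\eps_{x'})\to0$ for each bounded continuous $h$.
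\item[(ii)] $\EE\,\Theta(\zeta^\eps_x)\le C$ for small $\eps$.
\item[(iii)] No weak limit point of $\zeta^\eps_x$ has an atom at zero or is concentrated on an arithmetic progression.
\end{itemize}
In \cite{KM}, one has $\Theta(s)=1+s^2$, and the limit points have no atoms at all.

\begin{proposition}\label{moments}
If $\int_1^\infty ds/\Theta(s)<\infty$, then (i)--(iii) imply (A) and (C) with all $\alpha_e=1$. If the integral diverges, there is a process that satisfies (i)--(iii) and (R1), has atomless limit laws, and violates the conclusion of Theorem~\ref{hier}(a).
\end{proposition}

Thus a bounded moment of order $s\log^{1+\delta}s$ is enough, while one of order $s\log s$ is not.

\begin{proof}
Suppose that the integral converges, and write $\tau=\tau_{ij}^\eps$. Let $\bar F^+$ and $\bar F^-$ be the right-continuous versions of the supremum and the infimum of $\PP(T^\eps(x,S_j)>s)$ over $x\in S_i$. It suffices to argue along a sequence on which $\zeta^\eps_{x_i}$ converges weakly to a law $\nu$. By (i), $\bar F^\pm(\tau s)\to\bar\nu(s)$ at the continuity points of $\bar\nu$. By (ii), $\bar F^\pm(\tau s)\le\min(1,C/\Theta(s))$. Hence the convergence holds in $L^1(0,\infty)$, and $\nu$ has mean one. For each $\delta>0$, the ratio $m_{F^+}(s)/m_{F^-}(s)$ therefore tends to one uniformly in $s\ge\delta\tau$. For $s\le\delta\tau$, it is at most $1/\bar F^-(\delta\tau)$, which is close to one for small $\delta$ because $\nu(\{0\})=0$. This proves (A). If $\lambda\tau\to0$, then
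\[
\frac{\psi^\eps_{ij}(\lambda)}{\lambda\tau}=\int_0^\infty\ee^{-\lambda\tau s}\bar F^\eps_{ij}(\tau s)\,ds\to1 .
\]
If $\lambda\tau\to\infty$, then $\psi^\eps_{ij}(\lambda)\to1$ because $\nu(\{0\})=0$. This proves (C).

Suppose now that the integral diverges. We adapt the example at the end of \cite{Ko}. Let $S_i=\{i\}\times[0,\infty)$, $i=1,2$. From $(i,r)$, the process moves to $(3-i,r+T)$ after a time $T$. Suppose that $4^{k-1}\le r<4^k$, where $k\ge1$ has the same parity as $i$, and that $z=4^k-r\ge1/\eps$. Then, with probability $1/\Theta(2z)$, we make a long step $T=2z$. In all other cases, $T$ is uniform on $[1/2,3/2]$. Conditions (i)--(iii) and (R1) hold with $\tau^\eps_{ij}=1$.

Fix a small $\eps$ and start at $(1,0)$, so that the second coordinate is the elapsed time. For $k\ge2$, its first value in $[4^{k-1},\infty)$ is at most $4^k/2$. From then on, until a long step occurs, the set $S_i$ with $i\equiv k\pmod 2$ is entered in every time interval of length $3$. So the probability that no long step starts in $[4^{k-1},4^k)$ is at most the product of $1-1/\Theta(6l+6)$ over the integers $l$ with $1/\eps\le3l\le4^k/2-3$. This tends to zero as $k\to\infty$. Such a long step covers the time $4^k$. Hence $\PP(X_{4^k}\in S_1)$ tends to one along odd $k$ and to zero along even $k$. Since this holds for each small $\eps$, there is no metastable distribution on the last interval of any hierarchy.
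\end{proof}

\subsection{Transition times with infinite means}

Suppose that $T^\eps(x,S_j)$ is distributed as $(1+o(1))\tau^\eps_e\zeta_e$, with a deterministic $o(1)$ that is uniform in $x$. Let $\zeta_e>0$ have a fixed law, not concentrated on a progression, with $\PP(\zeta_e>s)\sim s^{-\alpha_e}/\Gamma(1-\alpha_e)$ and $\alpha_e<1$. Then these laws are enclosed, and (C) holds for the pair $e$. Such transitions can be combined with those of Section~\ref{finite}.

The critical time scales need no longer be exit times from clusters of states, as they are in \cite{KM}. Let $S=\{1,2,3\}$, $P^\eps_{13}=\eps$, $P^\eps_{12}=1-\eps$, and $P^\eps_{21}=P^\eps_{31}=1$. The holding times at $1$ and $2$ are exponential with mean one, and the holding time at $3$ is a variable $\zeta$ as above, with index $\alpha<1$. By \eqref{defA},
\[
A^\eps_{1,(3,1)}(\lambda)\sim\frac{\eps\lambda^\alpha}{2\lambda+\eps\lambda^\alpha}\qquad\text{as }\eps,\lambda\to0 .
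\]
The process leaves $\{1,2\}$ after a time of order $1/\eps$, but nothing happens to its distribution at that scale. The critical scale is $t(\eps)=\eps^{-1/(1-\alpha)}$, and \eqref{formula} gives
\[
\lim_{\eps\downarrow0}\PP\big(X^{1,\eps}_{ut(\eps)}=3\big)=1-E_{1-\alpha}\big(-u^{1-\alpha}/2\big),
\]
where $E_\beta$ is the Mittag-Leffler function.

\subsection{Failure of aperiodicity}

The first half of (B) cannot be weakened for any family of laws.

\begin{proposition}\label{necessity}
Suppose that a family $F^\eps$ of laws on $[0,\infty)$ has an atomic tangent at a scale $s_n$. Then, along a subsequence, there is a process with three states, with one holding time of law $F^{\eps_n}$ and two exponential ones, for which the equivalence in Theorem~\ref{main}(b) fails at a time scale commensurate with $s_n$.
\end{proposition}

\begin{proof}
Normalize the tangent $\Phi$ as in \eqref{tangent}, and let $w\in(0,\infty)$ be an atom of $\Pi$. We may assume that $\theta_n=m_{F_n}(s_n)/(2s_n)\to\theta\in[0,1/2]$. The holding time at $1$ has the law $F_n$. The process then goes to $3$ with probability $\theta_n$, and to $2$ otherwise. From $2$ and $3$, it returns to $1$ after exponential times with the means $\theta_ns_n/n$ and $ns_n$, respectively.

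Start at $1$. The hitting time of $3$, divided by $s_n$, converges to a law $H$ on $[0,\infty]$ with the Laplace transform
\[
(1-2\theta\Phi)\cdot\big(1+2(1-\theta)\Phi\big)^{-1}.
\]
The second factor corresponds to a geometric sum of jumps with a law proportional to $\Pi$, which has atoms at $0$ and at $w$. The first one corresponds to $\delta_0$ if $\theta=0$, and to a law with an atom at $w$ if $\theta>0$. So $H(\{w\})>0$. The probability of being at $3$ at the time $u_ns_n$ tends to $H([0,u])$ if $u_n\to u$ and $H(\{u\})=0$. Therefore $A^{\eps_n}_{1,(3,1)}(\lambda/t_n)$ converges for all $\lambda$ whenever $t_n/s_n\to w$. Let $t_n/s_n$ approach $w$ slowly, from the left for odd $n$ and from the right for even $n$. Then the distribution at the time $t_n$ does not converge.
\end{proof}

Consequently, the absence of atomic tangents is exactly the condition on a family of laws under which Theorem~\ref{main}(b) holds at all time scales, for all finite-state processes built from that family and exponential laws.

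The second half of (B) cannot be dropped either. Let two states alternate, with holding times uniform on $[1-\eps,1+\eps]$. For $1\ll t(\eps)\ll1/\eps$, the quantities $A^\eps_{i,e}(\lambda/t(\eps))$ tend to $1/2$, while the state at a half-integer time of this size is deterministic. We do not claim that this half of (B) is necessary for each individual time scale.

\section{Reduction to the visits to a single set.}\label{reduction}

In this section, we fix sequences $\eps_n\to0$ and $t_n>0$, and omit the index $n$ where possible. We call a sequence of laws \emph{aperiodic} if it has no atomic tangent at the scale $t_n$ and no lattice tangent at any scale $s_n\ll t_n$.

Given $\bar F^-\le\bar F^+$, the limit relation in \eqref{encl} is equivalent to
\begin{equation}\label{enclpsi}
\sup_{\lambda>0}\psi_{F^+}(\lambda)/\psi_{F^-}(\lambda)\to1 .
\end{equation}
One implication follows from \eqref{mpsi}. The other follows from the inequalities $(m_{F^+}-m_{F^-})(s)\le\ee s\,(\psi_{F^+}-\psi_{F^-})(1/s)$ and $s\psi_{F^-}(1/s)\le m_{F^-}(s)$. In particular, all the laws in an enclosed family have the same tangents.

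We will use three operations on laws: mixtures, convolutions, and geometric sums $L=\sum_{r\ge0}(1-\theta)\theta^rF^{*r}$ with $0<\theta<1$. The weights and $\theta$ may depend on $n$. We have
\begin{equation}\label{ops}
\psi_{F_1*F_2}=\psi_{F_1}+\psi_{F_2}(1-\psi_{F_1}),\qquad\psi_L=\frac{\kappa\psi_F}{1+\kappa\psi_F},\quad\kappa=\frac{\theta}{1-\theta}.
\end{equation}

\begin{lemma}\label{closure}
Finite mixtures, convolutions, and geometric sums of aperiodic laws are aperiodic.
\end{lemma}

\begin{proof}
Fix a scale $s_n$, and pass to subsequences as needed. We show that if a tangent of the resulting law is atomic (lattice), then so is a tangent of one of the given laws at the same scale.

A tangent of a mixture is a linear combination, with nonnegative coefficients, of tangents of the components. For such a combination, the claim is immediate.

Consider a convolution. If $\psi_{F_1}(\lambda/s_n)\to0$ or $\psi_{F_2}(\lambda/s_n)\to0$, then $\psi_{F_1*F_2}\sim\psi_{F_1}+\psi_{F_2}$ at $\lambda/s_n$, and we argue as for a mixture. Otherwise, $F_1(s_n\cdot)$ and $F_2(s_n\cdot)$ converge on $[0,\infty]$ to laws $\nu_1,\nu_2\ne\delta_0$. The three tangents have $d=0$, and their measures $\Pi$ are proportional to the restrictions of $\nu_1$, $\nu_2$, and $\nu_1*\nu_2$ to $(0,\infty]$. If $\nu_1*\nu_2$ has an atom in $(0,\infty)$, then so does $\nu_1$ or $\nu_2$. If $\nu_1*\nu_2$ is concentrated on $\{0\}\cup(a+h\mathbb Z)$, then the restriction of $\nu_1$ is concentrated on $a-v+h\mathbb Z$ for $\nu_2$-almost every $v$.

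Consider a geometric sum. If $\kappa\psi_F(\lambda/s_n)\to0$, then $L$ and $F$ have the same tangent. If $\kappa\psi_F(\lambda/s_n)\to\infty$, the tangent of $L$ is constant, and is neither atomic nor lattice. Otherwise, $\kappa\psi_F(\lambda/s_n)\to\Phi_1(\lambda)$, where $\Phi_1$ is a tangent of $F$, and the tangent of $L$ is $\Phi_1/(1+\Phi_1)$. Its measure $\Pi$ is the restriction to $(0,\infty]$ of the law of the subordinator with the exponent $\Phi_1$ at an independent exponential time. If $\Phi_1$ is unbounded, this subordinator is strictly increasing until it is killed, so $\Pi$ has no atoms in $(0,\infty)$. If $\Phi_1$ is bounded, with the measure $\Pi_1$, then $\Pi$ is a combination with positive coefficients of $\Pi_1^{*r}$, $r\ge1$. In this case, the claim is again immediate.
\end{proof}

Let $H^x_j={\bf T}_1+\dots+{\bf T}_r$, where $r\ge1$ is the first step at which the chain started at $x$ is in $S_j$.

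\begin{lemma}\label{hitting}
Suppose that (A) holds. For all $i$ and $j$, the laws of $H^x_j$, $x\in S_i$, are enclosed. They are aperiodic if all the laws $F^\eps_e$ are.
\end{lemma}

\begin{proof}
For a nonempty $J\subseteq\{1,\dots,M\}$ and $x\in S$, let $Q_J(x,\cdot)$ be the joint law of the position and the elapsed time at the first step $r\ge1$ with ${\bf X}_r\in\bigcup_{l\in J}S_l$. Let $P_J(x,S_l)=Q_J(x,S_l\times[0,\infty))$. We prove the following by downward induction on $J$. For all $i$ and all $l\in J$, either $P_J(\cdot,S_l)$ vanishes on $S_i$, or $P_J(x,S_l)\sim p_{il}$ uniformly in $x\in S_i$ for some $p_{il}>0$. In the latter case, the conditional laws of the elapsed time are enclosed by some $F^\pm_{il}$, and they are aperiodic if all $F^\eps_e$ are. For $J=\{1,\dots,M\}$, this is the hypothesis. For $J=\{j\}$, it is the lemma.

Let $J'=J\setminus\{k\}$ be nonempty. For $y\in S_k$, put $\theta(y)=P_J(y,S_k)$. Then $1-\theta(y)=\sum_{l\in J'}P_J(y,S_l)$, and this is positive because the graph is strongly connected. Run the chain with the kernel $Q_J$ from $y$. Let $\Sigma_y$ be the total duration of the steps from $S_k$ to $S_k$ that precede the first step out of $S_k$.

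If $\theta\equiv0$, put $L^\pm=\delta_0$. Otherwise, let $L^\pm$ be the geometric sums of $F^\pm_{kk}$ with the parameters $\theta^+=\sup\theta$ and $\theta^-=\inf\theta$. Then
\[
\bar L^-(s)\le\PP(\Sigma_y>s)\le\bar L^+(s).
\]
Indeed, for the sums truncated after $r$ terms, this follows by induction on $r$ and conditioning on the first step; then let $r\to\infty$. Both $\theta(y)$ and $1-\theta(y)$ are asymptotically independent of $y$, so the two values of $\kappa$ in \eqref{ops} are equivalent. Hence $L^\pm$ satisfy \eqref{enclpsi}.

For $l\in J'$, let $\pi_l=p_{kl}/\sum_{l'\in J'}p_{kl'}$. For $y\in S_k$ and all real $s$, with tails equal to one for $s<0$,
\[
Q_J(y,S_l\times(s,\infty))\le(1+o(1))\,\pi_l\,(1-\theta(y))\,\bar F^+_{kl}(s).
\]
Here $1-\theta(y)$ is the probability that the next step leaves $S_k$. Sum this bound over the number of steps from $S_k$ to $S_k$. We find that the probability, starting from $y$, of leaving $S_k$ for $S_l$ after a total time exceeding $s$ is at most $(1+o(1))\pi_l\,\EE\bar F^+_{kl}(s-\Sigma_y)$. Conditioning on the first $Q_J$-step from $x\in S_i$ now gives
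\[
Q_{J'}(x,S_l\times(s,\infty))\le(1+o(1))\Big(p_{il}\,\bar F^+_{il}(s)+p_{ik}\pi_l\,\overline{F^+_{ik}*L^+*F^+_{kl}}(s)\Big),
\]
uniformly in $x$ and $s$. Terms that correspond to impossible transitions are omitted. The same argument gives the lower bound with $F^-$ and $L^-$.

Taking $s<0$, we obtain the claim on the probabilities. By \eqref{ops}, convolutions and mixtures preserve \eqref{enclpsi}. Multiplying a tail by $1+o(1)$ and truncating it at one preserves \eqref{encl}. So the new conditional laws are enclosed. Their aperiodicity follows from Lemma~\ref{closure}.
\end{proof}

\section{A renewal theorem without integrability.}\label{renewal}

All the objects in this section depend on $n$. Let $0\le\sigma_0\le\sigma_1\le\dots$ be finite random variables adapted to a filtration $(\cF_k)$, and let $\xi_k=\sigma_{k+1}-\sigma_k$. Let $f_k$ be $\cF_k$-measurable random functions on $[0,\infty)$. Suppose that, for all $k$ and $s$,
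\[
g(s)\le\PP(\xi_k>s\mid\cF_k)\le g^+(s),\qquad f(s)\le f_k(s)\le f^+(s),\qquad f_k(s)\le\PP(\xi_k>s\mid\cF_k).
\]
Here $g,g^+$ are tails of laws $G,G^+$ on $[0,\infty]$, and $f,f^+$ are positive multiples of such tails. With $m=m_G$, suppose also that
\begin{equation}\label{close}
\sup_{s>0}\frac1{m(s)}\int_0^s\big(g^+-g+f^+-f\big)\,dv\to0 .
\end{equation}
Define
\[
p(t)=\EE\sum_{k:\,\sigma_k\le t}f_k(t-\sigma_k).
\]

\begin{proposition}\label{slow}
Let $t_n>0$. Suppose that $G$ and the law that corresponds to $f$ are aperiodic, and that no weak limit point of $\sigma_0/t_n$ on $[0,\infty]$ has an atom in $(0,\infty)$. Then $p(t_n')-p(t_n)\to0$ whenever $t'_n\sim t_n$.
\end{proposition}

The proof uses two classical results. The first is Wiener's theorem \cite[Chapter 9]{Ru}: if $h\in L^\infty(\mathbb R)$, $\rho\in L^1(\mathbb R)$, $h*\rho=0$, and the Fourier transform of $\rho$ has no zeros, then $h=0$ almost everywhere. Convolution with a Gaussian extends this to finite measures $\rho$.

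The second is Kesten's theorem (\cite{Ke}; see also \cite[Chapter III]{Be}, \cite{An}): a subordinator with no drift and with an infinite L\'evy measure almost surely passes any given level $w>0$ by a jump from strictly below $w$ to strictly above $w$. The same is clearly true if the L\'evy measure is finite, nonzero, and has no atoms in $(0,\infty)$. Killing can be regarded as a jump longer than $w$. Thus, if a tangent with $d=0$ is not atomic and $U$ is the potential measure of its subordinator, the compensation formula gives
\begin{equation}\label{kesten}
\int_{[0,w)}\gamma(w-s)\,U(ds)=1\qquad\text{for all }w>0 .
\end{equation}

\subsection{Preliminary estimates}

We rescale time so that $t_n=1$, and replace $f^+$ by $\min(f^+,g^+)$. It is enough to prove the proposition along a subsequence of any given subsequence. Let $V=\sum_k\PP(\sigma_k\in\cdot)$. For a closed interval $I$, the sum of $\min(\xi_k,|I|)$ over the $k$ with $\sigma_k\in I$ is at most $2|I|$. Taking expectations, we obtain the standard bound
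\begin{equation}\label{bound}
V(I)\le 2|I|/m(|I|).
\end{equation}
In particular, $\sigma_k\to\infty$. Summing the increments of $\ee^{-\lambda\sigma_k}$, we also obtain
\begin{equation}\label{laplace}
\psi_G(\lambda)\int\ee^{-\lambda s}V(ds)\le\EE\,\ee^{-\lambda\sigma_0}\le\psi_{G^+}(\lambda)\int\ee^{-\lambda s}V(ds).
\end{equation}

For the rest of this section, we multiply $V$ by $m(1)$ and divide $g,g^+,f,f^+,m$ by $m(1)$, keeping the same letters. Then $m(1)=1$. Relations \eqref{close} and \eqref{bound} are unchanged, as are the integrals of these functions with respect to $V$.

Let $W_t(B)=V(t-B)$ for $B\subseteq[0,\infty)$. Let $R(t;B)$ be the probability that some $\sigma_k$ is at most $t$ and that the last such $\sigma_k$ satisfies $t-\sigma_k\in B$. Let $p(t;B)$ be the part of $p(t)$ that comes from the terms with $t-\sigma_k\in B$. Then $p(t;B)\le R(t;B)$, and
\begin{equation}\label{sandwich}
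\int_Bg\,dW_t\le R(t;B)\le\int_Bg^+dW_t,\qquad\int_Bf\,dW_t\le p(t;B)\le\int_Bf^+dW_t .
\end{equation}
We abbreviate $R(t,y)=R(t;[0,y))$. This is the probability that some $\sigma_k$ lies in $(t-y,t]$.

Pass to a subsequence on which $m(u)\to d+\int_0^u\gamma$, with the corresponding tangent $\Phi$, and $\sigma_0$ converges in law to $\sigma_\infty\in[0,\infty]$. We may also assume that $f$ converges to a nonincreasing function $f_\infty$ on $(0,\infty)$ at the continuity points of $f_\infty$. By \eqref{close}, $f^+$ has the same limit. By \eqref{laplace} and the continuity theorem for Laplace transforms, $V$ converges vaguely on $[0,\infty)$ to the convolution $V_\infty$ of the law of $\sigma_\infty$ with the potential measure $U$ of $\Phi$.

The measure $V_\infty$ does not charge the discontinuities of $f_\infty(1-\cdot)$ in $[0,1)$. Indeed, if $\Phi$ is unbounded, then $U$ and $V_\infty$ have no atoms. If $\Phi$ is bounded, then $f\le g^+$ shows that $f_\infty$ is either zero or the function $\gamma$ of a bounded tangent of $f$. This tangent is not atomic, so $f_\infty$ is continuous.

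By \eqref{sandwich}, for all but countably many $a\in(0,1)$, both $p(1;[a,\infty))$ and $p(t_n';[a,\infty))$ therefore tend to $\int_{[0,1-a]}f_\infty(1-s)V_\infty(ds)$. We can thus choose $a=a_n\to0$ so slowly that
\begin{equation}\label{far}
|t_n'-1|\ll a,\qquad m(a)\to d,\qquad p(t_n';[a,\infty))-p(1;[a,\infty))\to0 .
\end{equation}
It remains to compare $p(t;[0,a))$ for $t=1$ and $t=t_n'$. Below, $t$ stands for either of these two sequences.

\subsection{The case $d=0$}

For $\delta\in(0,1)$, the probability that no $\sigma_k$ lies in $[1-\delta,1+\delta]$ is at least
\[
\PP(\sigma_0>1+\delta)+\int_{[0,1-\delta)}g(1+\delta-s)\,V(ds).
\]
We have $\liminf g(w_n)\ge\gamma(w)$ whenever $w_n\to w>0$. By Fatou's lemma for weakly convergent measures, the lower limit of the expression above is at least the same expression with $\sigma_\infty$, $\gamma$, and $V_\infty$. As $\delta\downarrow0$, the latter increases to
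\[
\PP(\sigma_\infty>1)+\int_{[0,1)}\gamma(1-s)\,V_\infty(ds)=\PP(\sigma_\infty>1)+\PP(\sigma_\infty<1)=1,
\]
where we used \eqref{kesten}. Hence $p(t;[0,a))\le R(t,a)\to0$. This proves the proposition when $d=0$.

\subsection{The case $d>0$}

Fix $\eta\in(0,d)$ and choose $b=b_n$ with $m(b)=\eta$. For large $n$, we have $0<b<a$, and $\eta\le m(y)\le1$ for $y\in[b,a]$. The ratio $a/b$ may be arbitrarily large. Put
\[
c(y)=V((t-y,t])/y,\qquad y\in[b,a].
\]
By \eqref{bound}, $c(y)\le2/m(y)\le2/\eta$. Constants denoted by $C$ may depend on $\eta$ and on the test function below, but not on $n$.

We first show that, on each scale $y$, the measure $V$ near $t$ is close to a multiple of the Lebesgue measure.

\begin{lemma}\label{flat}
For each $K>0$, we have $V(t+yI)/y=c(y)|I|+o(1)$ uniformly in $y\in[b,a]$ and in the intervals $I\subseteq[-K,K]$.
\end{lemma}

\begin{proof}
Take any sequence $y=y_n\in[b,a]$, and let $\nu_n(B)=V(t+yB)/y$. By \eqref{bound}, $\nu_n$ gives mass at most $2/\eta$ to each unit interval. Pass to a subsequence on which $\nu_n\to\nu$ vaguely and $m(yu)\to d_1+\int_0^u\gamma_1$ for all $u>0$. Since $m(y)\ge\eta$ and $y\to0$, the measure $\rho=d_1\delta_0+\gamma_1(u)\,du$ has total mass in $[\eta,1]$. The pair $(d_1,\Pi_1)$, where $\Pi_1$ has the tail $\gamma_1$, defines a tangent of $G$ at the scale $y\ll1$. It suffices to show that $\nu$ is a multiple of the Lebesgue measure.

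Let $\phi\in C_c^\infty(\mathbb R)$ and $J_n(u)=\int\phi(z+u)\nu_n(dz)$. The functions $J_n$ and $J_n'$ are uniformly bounded. They converge locally uniformly to $J$ and $J'$, where $J(u)=\int\phi(z+u)\nu(dz)$. For large $n$, they vanish for $u\ge2/y$, because $\nu_n$ is supported on $[-t/y,\infty)$. Put $Z_k=(\sigma_k-t)/y$. Summing the increments of $\phi(Z_k)$ gives
\[
0=\EE\phi(Z_0)+\sum_k\EE\int_0^\infty\phi'(Z_k+u)\,\PP(\xi_k>yu\mid\cF_k)\,du .
\]
The first term tends to zero, since $\sigma_\infty$ has no atom at $1$. Replacing the conditional tail by $\bar G(yu)$ changes the sum by at most $C\int_0^2(g^+-g)\,dv$, which tends to zero by \eqref{close}. Hence
\[
\int_0^\infty J_n'(u)\,yg(yu)\,du\to0 .
\]
Since $g$ is nonincreasing, integration by parts bounds the part of this integral over $[L,\infty)$ by
\[
2\sup|J_n|\;yg(yL)\le Cm(yL)/L\le C/L
\]
for each fixed $L$ and large $n$. Letting $n\to\infty$ and then $L\to\infty$, we get $\int J'd\rho=0$. Applying this to the translates of $\phi$, we obtain $\int J'(u+v)\rho(du)=0$ for all $v\in\mathbb R$.

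The Fourier transform $\hat\rho$ is positive at zero. For $\omega\ne0$,
\[
\mathrm i\omega\hat\rho(\omega)=\mathrm i\omega d_1+\int(\ee^{\mathrm i\omega u}-1)\,\Pi_1(du),
\]
where $\Pi_1$ has no mass at infinity because $\gamma_1$ is integrable. Suppose that this expression vanishes. Its real part shows that $\Pi_1$ is concentrated on $(2\pi/\omega)\mathbb Z$, and then its imaginary part shows that $d_1=0$. The tangent would be lattice, which is excluded. By Wiener's theorem, $J'=0$. Since $\phi$ is arbitrary, $\nu$ is translation invariant.
\end{proof}

Next, we show that the multiple $c(y)$ does not change from one scale to another.

\begin{lemma}\label{constant}
Uniformly in $y\in[b,a]$, the following relations hold:
\begin{align}
R(t,y)&=c(y)m(y)+o(1),\label{flux}\\
\int_{[y,a)}h\,dW_t&=\int_y^ah(w)c(w)\,dw+o(1)\qquad\text{for }h=g,\,g^+,\,f,\,f^+,\label{integ}\\
c(y)&=c(a)+o(1).\label{const}
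\end{align}
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$. For $s\in[t,t+\delta y]$, we have $R(t,y)\le R(s,(1+\delta)y)$. Average this inequality over $s$, and use \eqref{sandwich}, Fubini's theorem, and Lemma~\ref{flat}:
\[
R(t,y)\le\int_0^{(1+\delta)y}g^+(w)\,\frac{V([t-w,\,t-w+\delta y])}{\delta y}\,dw\le(1+\delta)c(y)m(y)+o(1).
\]
The last step also uses \eqref{close} and the concavity of $m$. Similarly, $R(t,y)\ge R(s,(1-\delta)y)$ for $s\in[t-\delta y,t]$, which gives $R(t,y)\ge(1-\delta)c(y)m(y)+o(1)$. This proves \eqref{flux}.

Let $y_l=(1+\delta)^ly$ and $I_l=[y_l,y_{l+1})\cap[y,a)$, for those $l\ge0$ for which $y_l<a$. By Lemma~\ref{flat},
\[
W_t(I_l)=\int_{I_l}c(w)\,dw+o(1)\,y_l
\]
uniformly in $l$ and $y$, and both sides are at most $C\delta y_l$ for large $n$. So the two integrals in \eqref{integ} differ by at most
\[
o(1)\sum_ly_lh(y_l)+C\delta\sum_ly_l\big(h(y_l)-h(y_{l+1})\big).
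\]
As $h$ is nonincreasing, the first sum is at most $(1+1/\delta)\int_0^ah$ and the second is at most $\int_0^ah$. Since $\int_0^ah\le1+o(1)$ and $\delta$ is arbitrary, \eqref{integ} follows.

By \eqref{sandwich}, \eqref{integ}, and \eqref{close},
\[
R(t,a)-R(t,y)=\int_y^ac(w)g(w)\,dw+o(1).
\]
Substitute \eqref{flux} here, put $r(y)=c(y)-c(a)$, and recall that $\int_y^ag=m(a)-m(y)$. We obtain
\[
r(y)m(y)=-\int_y^ar(w)g(w)\,dw+o(1)
\]
uniformly in $y\in[b,a]$. Since $m(y)\ge\eta$ and $\int_b^ag\le1$, Gronwall's inequality yields $\sup|r|\le\eta^{-1}\ee^{1/\eta}\,o(1)$. This is \eqref{const}.
\end{proof}

We can now finish the proof of Proposition~\ref{slow}. By \eqref{sandwich}, \eqref{close}, and Lemma~\ref{constant},
\[
p(t;[b,a))=c(a)\int_b^af\,dw+o(1),\qquad p(t;[0,b))\le R(t,b)=c(a)\eta+o(1).
\]
Also, $\int_0^bf\le\eta+o(1)$ and $c(a)\le2/d+o(1)$. Hence
\[
\limsup_{n\to\infty}\Big|p(t;[0,a))-c(a)\int_0^af\,dw\Big|\le4\eta/d .
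\]
The left-hand side does not depend on $\eta$, so it is zero. Since $|t_n'-1|\ll a$, Lemma~\ref{flat} with $y=a$ shows that the values of $c(a)$ for $t=1$ and $t=t_n'$ differ by $o(1)$. Together with \eqref{far}, this proves the proposition. \qed

\section{Proofs of Theorems \ref{main} and \ref{hier}.}\label{proofs}

\subsection{Proof of Theorem \ref{main}}

Add to each $S_i$ a new point, and let the process move among the new points as the reference process does. Assumption (A) remains valid, and $\tilde p^\eps_{i,e}$ is now one of the functions $p^\eps_{x,e}$, $x\in S_i$.

Let $e=(j,j')$, $\eps_n\to0$, and $x_n\in S_i$. Let $\sigma_0\le\sigma_1\le\dots$ be the times at which the chain started at $x_n$ arrives in $S_j$, with $\sigma_0=0$ if $i=j$. Let $Y_k$ be its position at the $k$th of these arrivals, and let $\cF_k$ be its history up to that step. Put $f_k(s)=Q^{\eps_n}(Y_k,S_{j'}\times(s,\infty))$. Then
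\[
p^{\eps_n}_{x_n,e}(t)=\EE\sum_{k:\,\sigma_k\le t}f_k(t-\sigma_k).
\]
By Lemma~\ref{hitting}, the conditional laws of $\xi_k$ are enclosed by some $G$ and $G^+$. By (A), we can take $f=(1-o(1))P_e\bar F^-_e$ and $f^+=(1+o(1))P_e\bar F^+_e$. Since $f\le f_k\le g^+$, relation \eqref{close} holds. We are thus in the setting of Section~\ref{renewal}.

By \eqref{laplace} and \eqref{enclpsi}, uniformly in $\lambda$,
\[
\lambda\int_0^\infty\ee^{-\lambda t}p^{\eps_n}_{x_n,e}(t)\,dt=(1+o(1))\,\frac{P_e\psi_e(\lambda)}{\psi_G(\lambda)}\,\EE\,\ee^{-\lambda\sigma_0}.
\]
The fraction does not depend on $x_n$ and is at most $1+o(1)$. By Lemma~\ref{hitting} and \eqref{enclpsi}, $\EE\,\ee^{-\lambda\sigma_0}$ changes by $o(1)$, uniformly in $\lambda$, when $x_n$ varies over $S_i$. For the added point of $S_i$, the left-hand side equals $A^{\eps_n}_{i,e}(\lambda)$. This proves (a).

Now let $t(\eps)$ satisfy (B), and put $t_n=t(\eps_n)$. By Lemma~\ref{hitting}, $G$ is aperiodic, and so is the law of $\sigma_0$ if $i\ne j$. A weak limit of $\sigma_0/t_n$ either equals $\delta_0$ or defines a bounded tangent. So it has no atoms in $(0,\infty)$. These properties also hold with $ut_n$ in place of $t_n$, for any $u>0$. By Proposition~\ref{slow}, the functions $q_n(u)=p^{\eps_n}_{x_n,e}(ut_n)$ satisfy $q_n(u_n)-q_n(u)\to0$ whenever $u_n\to u>0$. Equivalently,
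\[
\lim_{\delta\downarrow0}\ \limsup_{n\to\infty}\ \sup_{|v-u|\le\delta}|q_n(v)-q_n(u)|=0,\qquad u>0 .
\]
By the diagonal argument of the Arzel\`a--Ascoli theorem, each subsequence of $(q_n)$ has a further subsequence that converges locally uniformly on $(0,\infty)$ to a continuous function $q$ with values in $[0,1]$. By (a), along this subsequence,
\begin{equation}\label{ident}
\lambda\int_0^\infty\ee^{-\lambda u}q(u)\,du=\lim_{n\to\infty}A^{\eps_n}_{i,e}(\lambda/t_n),\qquad\lambda>0 .
\end{equation}

If $A^\eps_{i,e}(\lambda/t(\eps))$ converges for all $\lambda$, the uniqueness theorem for Laplace transforms shows that $q$ does not depend on the sequences $\eps_n$ and $x_n$. This gives the convergence asserted in (b), with the stated uniformity. The converse follows from (a) and dominated convergence.

For (c), choose a subsequence on which the functions $q_n$ converge both for the points $x_n$ and for the added point of $S_i$. The two limits coincide by \eqref{ident}, which proves the first statement. If there are no atomic tangents, then every time scale satisfies (B), and the second statement follows. \qed

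\subsection{Proof of Theorem \ref{hier}}

We first verify (B). By (C), a tangent of $F_e^\eps$ at a scale $s_n\ll\tau_e$ is constant, and a tangent at a scale $s_n\gg\tau_e$ is a multiple of $\lambda^{\alpha_e}$. Neither is atomic. Also by (C), the weak limit points of $F^\eps_e(\tau_e\,\cdot)$ have no mass at $0$ or $\infty$. Up to scaling, they are the measures $\Pi$ of the tangents at the scales commensurate with $\tau_e$. So no tangent is lattice. Thus (B) holds provided that, for each $e$, either $t/\tau_e$ tends to $0$ or $\infty$, or the limit laws are atomless.

We now define the time scales. Let $z_e=(\tau_e/t)^{\alpha_e}$. Let $\mathcal W$ be the finite set of the functions $P^a$ and $P^az_e$, where $a\in\mathbb Z^\cE$ and $|a|=\sum|a_e|\le3^M$. Consider the ratio of two elements of $\mathcal W$. If it does not depend on $t$, it has a limit in $[0,\infty]$ by (R1) or (R2). Otherwise, it equals $(\mathfrak s/t)^\beta$, where $\beta\ne0$ and $\mathfrak s$ is a time scale. Under (R1), $\mathfrak s$ has the form $P^a\tau_e$ with $a\in\mathbb Z^\cE$. Under (R2), it has the form $P^a\tau^b$ with $\sum b_e=1$. In both cases, the ratio of any two such time scales has a limit in $[0,\infty]$. We keep one from each class of commensurate scales and order them as $\ft_1\ll\dots\ll\ft_{N-1}$. Each $\tau_e$ is commensurate with one of them.

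Let $t(\eps)$ be as in part (a) or part (b) of the theorem. Then the ratio of any two elements of $\mathcal W$ has a limit in $[0,\infty]$. We claim that $A^\eps_{i,e}(1/t)$ converges.

Write $\psi_e=\psi^\eps_e(1/t)$. Consider the Markov chain on $\{1,\dots,M\}$ with additional absorbing states $\partial_e$, $e\in\cE$. From $j$, it selects a pair $(j,l)$ with probability $P_{jl}$. It then moves to $\partial_{(j,l)}$ with probability $\psi_{jl}$, and to $l$ otherwise. By \eqref{defA}, $A^\eps_{i,e}(1/t)$ is the probability of absorption at $\partial_e$ starting from $i$.

If $\tau_e\ll t$, then $\psi_e\sim z_e\to0$. If $\tau_e$ is commensurate with $t$, then $\psi_e$ has a limit in $(0,1)$. If $\tau_e\gg t$, then $\psi_e\to1$, and we replace $\psi_e$ by $1$. This changes the absorption probabilities by $o(1)$, because the modified chain is absorbed the first time it selects such a pair. We also add an initial state $o$ from which the chain moves to $i$.

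Now we remove the states $1,\dots,M$ one at a time, maintaining the following property of the transition probabilities $w_{jl}$ after $r$ removals. Each nonzero $w_{jl}$ is equivalent to a positive constant times $P^a$ or $P^az_e$, with $|a|\le3^r$, and the second form occurs only if $l$ is absorbing. This is true for $r=0$. Note that a finite sum of terms that are equivalent to positive multiples of elements of $\mathcal W$ is equivalent to a multiple of one of these terms.

To remove a state $k$, consider its exit distribution
\[
\pi_l=w_{kl}\Big/\sum_{l'\ne k}w_{kl'},\qquad l\ne k .
\]
Each $\pi_l$ has a limit. If this limit is positive for some non-absorbing $l$, then the denominator is equivalent to a multiple of some $P^a$. If not, we replace all $\pi_l$ by their limits. This again changes the absorption probabilities by $o(1)$, since the modified chain is absorbed when it first leaves $k$. In both cases, the new transition probabilities $w_{jl}+w_{jk}\pi_l$ have the required form with $|a|\le3^{r+1}$, and the removal itself does not change the absorption probabilities. After $M$ steps, only the transitions from $o$ to the absorbing states remain. Their probabilities add up to one and have convergent ratios, so they converge. This proves the claim.

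Any two time scales that lie strictly between $\ft_{k-1}$ and $\ft_k$ can be interlaced into a third one with the same property. Hence the limit of $A^\eps_{i,e}(1/t)$ is the same for all of them, and we denote it by $\mu_{i,k}(e)$. In particular, $A^\eps_{i,e}(\lambda/t)\to\mu_{i,k}(e)$ for every $\lambda>0$. Theorem~\ref{main}(b) now gives part (a). For part (b), apply the claim to $t=\ft_k/\lambda$ for each $\lambda>0$, and use Theorem~\ref{main}(b) with the time scale $\ft_k$. \qed

\end{document}
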